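# The $L_q$ Minkowski problem for capacity below $q=1$: existence, the critical exponent, and rigidity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $L_q$ Minkowski problem for $p$-capacity has been solved for $q\ge1$. We treat $q<1$. For Newtonian capacity in $\mathbb R^n$, we solve it for every positive continuous density and every $q<1$ except $q=2-n$. For general $p$, only the exponents between $2-n$ and $p-n$ are excluded. Although Newtonian capacity is not affine invariant, $2-n$ behaves as an affine critical exponent: the solutions with constant density are exactly the centered ellipsoids, and a sharp Blaschke–Santaló inequality holds. We also show that the $L_q$ Brunn–Minkowski inequality for capacity fails for every $q<1$, and that the even logarithmic problem has obstructions other than subspace concentration.

## 1. Introduction

Let $n\ge3$ and $1<p<n$. A *body* is a compact convex set with nonempty interior, and *symmetric* means origin-symmetric. We write $B$ for the unit ball, $d\theta$ for surface measure on $S^{n-1}$, $h_K$ for the support function, and
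$$C_p(K)=\inf\Big\{\int|\nabla v|^p:\ v\in C_c^\infty(\mathbb R^n),\ v\ge1\text{ on }K\Big\}.$$
If $u$ is the equilibrium potential of a body $K$, its capacitary measure $\mu_K$ is the image of $|\nabla u|^p\,d\mathcal H^{n-1}|_{\partial K}$ under the Gauss map. The $L_q$ Minkowski problem with density $f$ asks for a body $K\ni0$ and a constant $\tau>0$ such that
$$h_K^{1-q}\,d\mu_K=\tau f\,d\theta. \tag{1}$$
A dilation makes $\tau=1$ unless $q=n-p$. The case $q=0$ is the logarithmic problem.

### Previous results

For $q=1$ the problem was solved, for general measures, by Jerison [16], Colesanti et al. [8] and Akman et al. [2]. For $q>1$ it was solved by Zou and Xiong [26] and by Hong, Ye and Zhang [13], who also posed and treated its Orlicz version.

For $q<1$ the known results are partial. They concern $0<q<1$ with restrictions on $p$ and the measure [25, 10], and $q=0$ for discrete measures in general position [17, 24]. I know of no existence theorem for general densities when $q\le0$, and no classification of solutions when $q<1$.

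Much more is known for volume. Existence is due to Chou and Wang [7] for $q>-n$ and to Guang, Li and Wang [11] for $q<-n$. Brendle, Choi and Daskalopoulos [6] classified the solutions with constant density for $-n\le q<1$. The even logarithmic problem is characterized by a subspace concentration condition [4]. Using the recent proof of the logarithmic Brunn–Minkowski inequality [23], Liu, Lu and Sun [20] obtained similar characterizations for torsion, the first eigenvalue and other functionals. Capacity is not among them. Its particular difficulty is that flat sets have positive capacity, so fixing the capacity does not prevent collapse.

### New results

**Theorem A.** *Let $q<1$, and suppose that*
$$q>\max\{p,2\}-n\qquad\text{or}\qquad q<\min\{p,2\}-n.$$
*Then (1) has a solution for every positive continuous $f$, and a symmetric solution if $f$ is even. In the first range it suffices that $f$ be measurable and bounded between positive constants. In the second range the origin is interior to the solution.*

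The first range contains $[0,1)$ for all $n$ and $p$. For $p=2$ only $q=2-n$ is excluded, and the next theorem shows that compactness fails there. Let $\langle\cdot\rangle$ denote the mean over the sphere.

**Theorem B.** *Let $p=2$.*

*(a) Every body satisfies*
$$C_2(K)\,\min_{z\in K}\big\langle h_{K-z}^{2-n}\big\rangle\le C_2(B),$$
*with equality exactly for ellipsoids.*

*(b) For $f=1$ and $q=2-n$, the solutions of (1) are exactly the ellipsoids centered at $0$.*

*(c) For $f=1$ and $2-n<q<1$, the only symmetric solutions of (1) are balls.*

No regularity of the solutions is assumed.

The last theorem shows that the theory for $q<1$ differs both from the case $q>1$ and from the theory for volume. The $L_q$ combination of $K$ and $L$ is the largest convex set whose support function is at most $((1-t)h_K^q+th_L^q)^{1/q}$, with the geometric mean when $q=0$.

**Theorem C.**

*(a) For every $q<1$ there are symmetric boxes $K,L$ with an $L_q$ combination whose $p$-capacity is smaller than that of both.*

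*(b) For $\max\{p,2\}-n<q<1$ there is an even positive continuous $f$ for which (1) has two symmetric solutions that are not dilates.*

*(c) For $1<p\le2$ and $0\le q<1$ there is a nonzero even $f\ge0$ in $L^1$ for which (1) has no symmetric solution.*

By (a), the logarithmic Brunn–Minkowski inequality is false for capacity. The measure in (c) gives no mass to any proper subspace, so the existence theorems of [4, 12, 20] have no direct capacitary analogue.

I do not settle existence for general $f$ at the exponents excluded in Theorem A, nor Theorem B(c) without symmetry.

**Sources of ideas.** Optimizing over the position of the origin comes from [7]. Using the topology of the space of ellipsoids comes from [11]. We replace their flow by a discrete iteration like Ivaki's [14]. Theorem B rests on a new concavity property of the equipotential sets. Its use of the Brascamp–Lieb inequality is in the spirit of [15, 22].

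## 2. Preliminaries

Let $\mathcal K$ be the space of nonempty compact convex sets. Put
$$\sigma=n-p,\qquad \operatorname{cap}K=\Big(\frac{C_p(K)}{C_p(B)}\Big)^{1/\sigma},\qquad \nu_K=\frac{p-1}{n-p}\,\frac{\operatorname{cap}K}{C_p(K)}\,\mu_K .$$
Call a finite measure $m$ on the sphere *admissible* if $\int\theta\,dm=0$ and $m$ is not concentrated on a great subsphere. We use the following facts.

**(F1)** The functional $\operatorname{cap}$ is monotone, $1$-homogeneous and invariant under isometries. It is positive exactly when $\dim K>\sigma$. By Steiner symmetrization, it does not increase under orthogonal projection. Together with outer regularity, this makes it continuous on all of $\mathcal K$. Moreover $\operatorname{cap}(K+L)\ge\operatorname{cap}K+\operatorname{cap}L$ [3, 9].

**(F2)** [8] For a body $K$, the measure $\nu_K$ is admissible and depends weakly continuously on $K$. Also $\int h_K\,d\nu_K=\operatorname{cap}K$, and
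$$\int h_L\,d\nu_K\ge\operatorname{cap}L\qquad(L\in\mathcal K). \tag{2}$$
If $L$ is a body, equality holds only when $L$ is homothetic to $K$.

**(F3)** [2] Every admissible measure is a positive multiple of $\nu_K$ for some body $K$.

**(F4)** If $0\in K$ and $h_K(\theta_0)=0$, then $h_K(\theta)\le C|\theta-\theta_0|$. Hence $h_K^{-r}$ is not integrable near $\theta_0$ when $r\ge n-1$.

**Lemma 1.** *Let $m$ be admissible. The minimizers of $\int h_L\,dm$ over $\{L\in\mathcal K:\operatorname{cap}L=1\}$ are the translates of one body $K(m)$ with centroid $0$, and $m$ is a multiple of $\nu_{K(m)}$. The body $K(m)$ depends continuously on $m$ in the weak topology, and is symmetric if $m$ is even.*

*Proof.* By (F3) we may assume $m=\nu_K$ with $\operatorname{cap}K=1$. By (2), $K$ is a minimizer. If $L$ is another, then $\int h_{K+L}\,d\nu_K=2\le\operatorname{cap}(K+L)$. By (F2), $K+L$ is a translate of $2K$, so $L$ is a translate of $K$.

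For $x,y\in L$ we have $2\int h_L\,dm\ge\int|(x-y)\cdot\theta|\,dm$. So if $m_j\to m$, the bodies $K(m_j)$ are bounded, and every limit is a minimizer for $m$. Uniqueness now gives both continuity and symmetry. ∎

For $K\in\mathcal K$, let $o$ be the center and $a_1\ge\dots\ge a_n\ge0$ the semiaxes of its John ellipsoid, taken in its affine hull.

**Lemma 2.** *Let $\operatorname{cap}K=1$.*

*(a) If $0<r<\sigma$, then $\int h_{K-o}^{-r}\,d\theta\le Ca_1^{-\kappa}$, where $C,\kappa>0$ depend only on $n,p,r$.*

*(b) Let $r>\sigma$, and let $K\ni0$ be a body with $\int h_K^{-r}\,d\theta\le M$. Then $a_1\le C$ and $a_j\ge1/C$ for $j=\min\{\lceil r\rceil,n\}$, where $C=C(n,p,r,M)$.*

*Proof.* For $0<r\le n$ put
$$R_r=\exp\Big(\frac1r\int_0^r\log a_{\lceil t\rceil}\,dt\Big),\qquad N(t)=\prod_i\min\{1,t/a_i\}.$$
Then $a_{\lceil r\rceil}\le R_r\le a_1$. Also $N(t)\le(t/R_r)^r$, with equality at $t=a_{\lceil r\rceil}$.

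For $r<r'$, the number $\log(R_r/R_{r'})$ is the sum over $j<r'$ of $\log(a_j/a_{j+1})$ with the positive weights $\min\{1,j/r\}-j/r'$. Hence, for some $\kappa\in(0,1)$,
$$R_r\ge R_{r'}\,(a_1/a_{\lceil r'\rceil})^{\kappa}. \tag{3}$$

Next, with no normalization of $K$,
$$R_r\lesssim\operatorname{cap}K\lesssim R_\sigma\qquad(\sigma<r\le n). \tag{4}$$
For the upper bound, cover $K$ by $C/N(t)$ balls of radius $t=a_{\lceil\sigma\rceil}$ and use subadditivity of $C_p$. For the lower bound, the uniform probability measure on the John ellipsoid gives mass $\lesssim N(t)$ to each ball of radius $t$. Its Wolff potential is therefore at most a constant times
$$\int_0^\infty\big(N(t)t^{-\sigma}\big)^{1/(p-1)}\frac{dt}t\lesssim R_r^{-\sigma/(p-1)}.$$
Wolff's inequality [1, §4.5] gives $C_p(K)\gtrsim R_r^\sigma$.

Finally, $\int h^{-r}d\theta=(n-r)\int_Bh^{-r}dx$ for $r<n$. The volume of $B\cap\{h\le t\}$ is $\lesssim N(t)$ for $h=h_{K-o}$, and is $\gtrsim N(t)$ for $h=h_K$ when $0\in K$. Thus, for $r<r'\le n$,
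$$\int h_{K-o}^{-r}\,d\theta\lesssim R_{r'}^{-r},\qquad \int h_K^{-r}\,d\theta\gtrsim R_r^{-r}. \tag{5}$$

For (a), take $r<r'<\sigma$. By (3) and (4), $R_{r'}\ge R_\sigma^{1-\kappa}a_1^\kappa\gtrsim a_1^\kappa$. Now apply (5).

For (b), if $r\ge n$, use Hölder's inequality to replace $r$ by $n-\frac12$. Take $\sigma<r'<r$. By (4) and (5), $R_{r'}\lesssim1\lesssim R_r\le a_1$. Then (3) gives $a_1\lesssim a_{\lceil r\rceil}\le R_{r'}\lesssim1$. ∎

The next two lemmas estimate the capacity gained by thickening a flat set.

**Lemma 3.** *Let $\Omega\subset e_n^\perp$ be compact and convex, with $bB^{n-1}\subset\Omega\subset b^{-1}B^{n-1}$. For every $\alpha<1$ and $0<\varepsilon\le1$,*
$$\operatorname{cap}(\Omega+\varepsilon B)-\operatorname{cap}\Omega\le C(n,p,b,\alpha)\,\varepsilon^\alpha .$$

*Proof.* Put $G(\delta)=C_p(\Omega+\delta B)-C_p(\Omega)$. Let $u$ and $v$ be the potentials of $\Omega$ and $\Omega+\delta B$. Both equal $1$ on $\Omega$, so
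$$G(\delta)=\int\Big(|\nabla v|^p-|\nabla u|^p-p|\nabla u|^{p-2}\nabla u\cdot\nabla(v-u)\Big)\ge(p-1)\int_{\Omega+\delta B}|\nabla u|^p .$$
Here the integrand is nonnegative, and $\nabla v=0$ on $\Omega+\delta B$.

Let $2\varepsilon\le\delta\le b/4$, and set $g(x')=\frac\varepsilon\delta\min\{\delta,\operatorname{dist}(x',e_n^\perp\setminus\Omega)\}$. The map
$$F(x',x_n)=\big(x',\ x_n+\operatorname{sgn}(x_n)\,g(x')(1-|x_n|/\delta)_+\big)$$
sends $\{x_n\ne0\}$ onto $\{|x_n|>g\}$. It is the identity outside $\Omega+\delta B$, with $|DF-I|\le2\varepsilon/\delta$ and $\det DF\ge1/2$.

Extend $u\circ F^{-1}$ by $1$ in the gap opened over $\Omega$. This gap contains $(1-\delta/b)\Omega\times[-\varepsilon,\varepsilon]$, and hence contains $(1-2\delta/b)(\Omega+\varepsilon B)$. Using the extension as a test function gives
$$G(\varepsilon)\le C\delta+C\frac\varepsilon\delta\,G(\delta).$$
If $G(t)\lesssim t^\alpha$ with $0\le\alpha<1$, the choice $\delta=\varepsilon^{1/(2-\alpha)}$ gives $G(\varepsilon)\lesssim\varepsilon^{1/(2-\alpha)}$. Starting from $\alpha=0$, we obtain every exponent $k/(k+1)$. ∎

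**Lemma 4.** *If $\sigma<k=\dim K\le n-2$ and $\beta=(k-\sigma)/(p-1)$, then*
$$\operatorname{cap}(K+\varepsilon B)-\operatorname{cap}K\gtrsim\varepsilon^\beta\qquad(0<\varepsilon\le1).$$

*Proof.* Write $x=(x',x'')\in\mathbb R^k\times\mathbb R^{n-k}$, with $K\subset\{x''=0\}$ and $K+B\subset RB$. Let $u$ be the potential of $K+\varepsilon B$. Then $1-u\gtrsim1$ on $\partial(2RB)$.

The function $|x''|^\beta$ is $p$-harmonic where $x''\neq0$. By comparison, $1-u\gtrsim|x''|^\beta-\varepsilon^\beta$ in $2RB\cap\{|x''|>\varepsilon\}$. So $|\nabla u|\gtrsim\varepsilon^{\beta-1}$ on the smooth boundary piece $\{x'\in\operatorname{relint}K,\ |x''|=\varepsilon\}$. The total mass of $\nu_{K+\varepsilon B}$ is therefore
$$\gtrsim\varepsilon^{n-k-1+p(\beta-1)}=\varepsilon^{\beta-1}.$$
By (2), $\operatorname{cap}(K+\varepsilon B)-\operatorname{cap}K$ is at least $\varepsilon$ times this mass. ∎

## 3. Proof of Theorem A for $q>\max\{p,2\}-n$

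Put $\varphi(t)=t^q/q$, or $\varphi(t)=\log t$ if $q=0$, and define
$$\Phi(K)=\max_{z\in K}\int\varphi(h_{K-z})f\,d\theta .$$
The maximum is attained, by Fatou's lemma. We minimize $\Phi$ over all $K\in\mathcal K$ with $\operatorname{cap}K=1$, including flat sets.

**Step 1: a minimizer exists.** Fix $r$ with $\max\{0,-q\}<r<\sigma$. Lemma 2(a) and Jensen's inequality give
$$\Phi(K)\ge\varphi(C^{-1}a_1^{\kappa/r})\int f\,d\theta.$$
Since $\Phi(B)=\varphi(1)\int f\,d\theta$, there is a convergent minimizing sequence $K_j\to K$. We may assume that the John centers $o_j$ converge too.

Let $z$ be optimal for $K$, choose $z_j\in K_j$ tending to $z$, and put $y_j=(1-t)z_j+to_j$ with $0<t<1$. Then
$$h_{K_j-y_j}=(1-t)h_{K_j-z_j}+t\,h_{K_j-o_j}.$$
By Lemma 2(a), the functions $\varphi(h_{K_j-y_j})$ are uniformly integrable. Hence $\liminf\Phi(K_j)\ge\int\varphi((1-t)h_{K-z})f\,d\theta$. Letting $t\to0$ shows that $K$ is a minimizer.

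**Step 2: the optimal origin.** Translate so that $z=0$, and write $h=h_K$. For $y\in K$, optimality of $0$ gives
$$\int\frac{\varphi((1-t)h+th_{K-y})-\varphi((1-t)h)}t\,f\,d\theta\le\int\frac{\varphi(h)-\varphi((1-t)h)}t\,f\,d\theta .$$
The left integrand is nonnegative. Letting $t\to0$ and using Fatou's lemma,
$$\int h^{q-1}h_{K-y}\,f\,d\theta\le\int h^qf\,d\theta<\infty\qquad(y\in K). \tag{6}$$

Let $k=\dim K$, and let $\theta'$ be the projection of $\theta$ onto the span of $K$. For $y\in\operatorname{relint}K$ we have $h_{K-y}\gtrsim|\theta'|$. Since $h(\theta)=|\theta'|\,h(\theta'/|\theta'|)$, (6) shows that $h^{q-1}$ is integrable on $S^{k-1}$. Consequently
$$h^{q-\alpha}\in L^1(S^{n-1})\quad\text{whenever }\alpha\le1\text{ and }\alpha<k+q. \tag{7}$$

**Step 3: $k\ge n-1$.** Suppose $k\le n-2$. As $k>\sigma$, this forces $p>2$. The exponent $\beta$ of Lemma 4 then satisfies $\beta<1$ and $\beta<k-\sigma<k+q$. Choose $\alpha$ with
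$$\max\{\beta,q\}<\alpha<\min\{1,k+q\}.$$
Both $\varphi(h+2\varepsilon)-\varphi(h)$ and $h^q-(h+2\varepsilon)^{q-1}h$ are at most $C\varepsilon^\alpha h^{q-\alpha}$. The tangent-line bound for $\varphi$ at $h+2\varepsilon$ therefore gives
$$\varphi(h_{K-y}+2\varepsilon)\le\varphi(h)+h^{q-1}h_{K-y}-h^q+C\varepsilon^\alpha h^{q-\alpha}.$$
The support function of $K+\varepsilon B$ about any of its points is at most $h_{K-y}+2\varepsilon$ for some $y\in K$. By (6) and (7),
$$\Phi(K+\varepsilon B)\le\Phi(K)+C\varepsilon^\alpha.$$
On the other hand, minimality and scaling give $\Phi(K+\varepsilon B)\ge\Phi(\lambda K)$ with $\lambda=\operatorname{cap}(K+\varepsilon B)$. By Lemma 4, $\Phi(\lambda K)-\Phi(K)\gtrsim\varepsilon^\beta$. This is a contradiction for small $\varepsilon$.

**Step 4: the equation.** Now $k+q>1$, so $h^{q-1}\in L^1$ by (7). Put $v=-\int\theta\,h^{q-1}f\,d\theta$. Inequality (6) says that $y\cdot v\le0$ for all $y\in K$, so $h(v)=0$. The measure
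$$m=h^{q-1}f\,d\theta+|v|\,\delta_{v/|v|}$$
is admissible, where the atom is omitted if $v=0$. For $L\in\mathcal K$ and $y\in L$, concavity of $\varphi$ gives
$$\int\varphi(h_{L-y})f\,d\theta\le\Phi(K)+\int(h_{L-y}-h)h^{q-1}f\,d\theta\le\Phi(K)+\int(h_L-h)\,dm .$$
Maximizing over $y$, we see that $K$ minimizes $\int h_L\,dm$ subject to $\operatorname{cap}L=1$. By Lemma 1, $K$ is a body and $\mu_K$ is a multiple of $m$. Multiplication by $h^{1-q}$ removes the atom and gives (1).

If $f$ is even, minimize over symmetric sets instead. The point $z=0$ is optimal by concavity, and $m$ is even. Since $K(m)$ is symmetric, the same proof applies. ∎

## 4. Proof of Theorem A for $q<\min\{p,2\}-n$

Put $r=-q>\max\{\sigma,n-2\}$.

### 4.1. A perturbed equation

Fix $0<\delta\le1$. For a body $K$ let
$$\Psi_\delta(K)=\min_{z\in K}\int\Big(\frac1r h_{K-z}^{-r}+\frac\delta n h_{K-z}^{-n}\Big)f\,d\theta .$$
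By (F4) and strict convexity, the minimum is attained at a unique interior point $z(K)$. The functional $\Psi_\delta$ is continuous by monotonicity and scaling. Then $z(K)$ is continuous by Fatou's lemma and uniqueness. With $h=h_{K-z(K)}$, the measure
$$m_K=(h^{-r-1}+\delta h^{-n-1})f\,d\theta$$
is admissible. Convexity gives, for every body $L$,
$$\Psi_\delta(L)\ge\Psi_\delta(K)+\int(h_K-h_L)\,dm_K. \tag{8}$$

Let $X$ be the space of bodies with centroid $0$ and $\operatorname{cap}=1$. By Lemma 2(b) with exponent $n$, the sublevel sets of $\Psi_\delta$ in $X$ are compact.

Define the continuous map $T:X\to X$ by $TK=K(m_K)$. By (8) and Lemma 1, $\Psi_\delta(TK)\ge\Psi_\delta(K)$, with equality only if $TK=K$.

Let $T_tK\in X$ be the body homothetic to $(1-t)K+tTK$. This sum has $\operatorname{cap}\ge1$, so (8) also gives $\Psi_\delta(T_tK)\ge\Psi_\delta(K)$. Thus every iterate $T^j$ is homotopic to the identity through maps that do not decrease $\Psi_\delta$.

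Let $\Sigma(K)$ be the trace-free part of the matrix $\log\int_Kx\otimes x\,dx$. By John's theorem, $\{\Sigma=0\}$ is compact in $X$. Let $M$ be the maximum of $\Psi_1$ on this set. Then $\Psi_\delta\le M$ there, and $M$ does not depend on $\delta$.

For a trace-free symmetric matrix $A$, let $E_A\in X$ be the dilate of $e^{A/2}B$, so that $\Sigma(E_A)=A$. By compactness of the sublevel sets, there is $R$ such that $\Psi_\delta(E_A)>M$ whenever $|A|=R$. On the ball $|A|\le R$, the map $A\mapsto\Sigma(T^jE_A)$ is then homotopic to the identity through maps with no zero on the boundary. It has degree one, so it has a zero.

It follows that the compact sets
$$\{A:\ |A|\le R,\ \Psi_\delta(T^jE_A)\le M\}$$
are nonempty. They decrease with $j$, so they have a common point $A$. The orbit $T^jE_A$ stays in a compact set, and $\Psi_\delta$ is nondecreasing along it. Any limit point $K$ therefore satisfies $\Psi_\delta(TK)=\Psi_\delta(K)\le M$, so $TK=K$. If $f$ is even, the whole orbit is symmetric.

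Translating $z(K)$ to $0$, we obtain a body $K_\delta$ with $\operatorname{cap}K_\delta=1$ whose support function $h$ satisfies
$$\int h^{-r}f\,d\theta\le rM,\qquad m_\delta:=(h^{-r-1}+\delta h^{-n-1})f\,d\theta=\lambda_\delta\,\nu_{K_\delta}. \tag{9}$$
By Lemma 2(b), $a_1\lesssim1$ and $a_{n-1}\gtrsim1$, uniformly in $\delta$. Together with $\Psi_\delta(K_\delta)\le M$, this bounds $\lambda_\delta=\int h\,dm_\delta$ between positive constants. Take a sequence $\delta\to0$ along which $K_\delta\to K_0$. Then $\dim K_0\ge n-1$.

If $K_0$ is a body, the masses of $m_\delta$ are bounded by (F2). Fatou's lemma gives $h_{K_0}^{-r-1}\in L^1$, so $h_{K_0}>0$ by (F4). Passing to the limit in (9) gives (1). It remains to exclude collapse.

### 4.2. The limit is not flat

Suppose $\dim K_0=n-1$. Then $n-2<r\le n-1$ by Lemma 2(b).

Let $\varepsilon\to0$ be the minimal width of $K_\delta$, and rotate so that it is attained in direction $e_n$. Along a subsequence, the rotated densities $f_\delta$ converge uniformly to a positive continuous function, again called $f$.

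The bodies $\{(x',x_n/\varepsilon):x\in K_\delta\}$ are bounded and have volume $\gtrsim a_1\cdots a_n/\varepsilon\gtrsim1$. Along a subsequence, their support functions $H_\delta$ converge to the support function $H\ge0$ of a body. Note that $h(\theta)=H_\delta(\theta',\varepsilon\theta_n)$.

Substitute $\theta=(\varepsilon\zeta,\pm1)/J$, where $J=\sqrt{1+\varepsilon^2|\zeta|^2}$. For $1$-homogeneous $g$ and $\rho\in\{r,n\}$,
$$\int_{\pm\theta_n>0}g(\theta',\varepsilon\theta_n)\,h^{-\rho-1}f_\delta\,d\theta=\varepsilon^{n-1-\rho}\int_{\mathbb R^{n-1}}(gH_\delta^{-\rho-1})(\zeta,\pm1)\,J^{\rho-n}f_\delta\,d\zeta. \tag{10}$$
The factor $J^{\rho-n}f_\delta$ is bounded and tends pointwise to $f(\pm e_n)$.

**Step 1: $H>0$ away from $0$.** Take $y\in\operatorname{relint}K_0$ and $y_\delta\in K_\delta$ tending to $y$. Since $\int h_{K_\delta-y_\delta}\,dm_\delta=\lambda_\delta$, Fatou's lemma gives $\int h_{K_0-y}h_{K_0}^{-r-1}d\theta<\infty$. So $h_{K_0}^{-r-1}$ is integrable on $S^{n-2}$. By (F4) in dimension $n-1$, $H(\zeta,0)=h_{K_0}(\zeta)>0$ for $\zeta\ne0$.

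Suppose $H(\zeta_0,1)=0$. If also $H(\zeta_1,-1)=0$, subadditivity gives $\zeta_1=-\zeta_0$, and the limit body would have zero width in one direction. Hence $H_\delta(\zeta,-1)\gtrsim1+|\zeta|$.

Apply (10) with $g(\xi)=|\xi_n|$. Since $\rho+1>n-1$, the integrals on the right stay bounded for the sign $-$. For the sign $+$ they tend to infinity, by Fatou's lemma and (F4). This contradicts $\int\theta_n\,dm_\delta=0$. The case $H(\zeta_0,-1)=0$ is the same. Therefore
$$H_\delta(\zeta,\pm1)\gtrsim1+|\zeta| . \tag{11}$$

**Step 2: a positive integral.** By Prékopa's theorem, $a(s)=\int e^{-H(\zeta,s)}d\zeta$ is log-concave. Let $b$ be a subgradient of $-\log a$ at $0$. Then $\operatorname{sgn}(s)(-a'-ba)\ge0$. This function does not vanish almost everywhere, because $a$ is integrable on $\mathbb R$. Homogeneity and Fubini's theorem give
$$I_\rho^\pm:=\pm\int\big((\partial_nH-b)H^{-\rho-1}\big)(\zeta,\pm1)\,d\zeta=\frac{\pm1}{\Gamma(\rho+1)}\int_0^\infty s^{\rho+1-n}(-a'-ba)(\pm s)\,ds .$$
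Thus $I^\pm_\rho\ge0$, and $f(e_n)I_\rho^++f(-e_n)I_\rho^->0$.

**Step 3: the contradiction.** For $0<\eta<1$ set
$$g_\delta(\xi)=H_\delta(\xi)-H_\delta(\xi',(1-\eta)\xi_n)-\eta b\,\xi_n,$$
and define $g$ in the same way from $H$. On $\xi_n=\pm1$ these functions are bounded by $C\eta$, and $g/\eta\to\pm(\partial_nH-b)$ almost everywhere as $\eta\to0$. By Step 2 we can fix $\eta$ so that
$$\sum_\pm f(\pm e_n)\int(gH^{-\rho-1})(\zeta,\pm1)\,d\zeta>0\qquad\text{for }\rho=r\text{ and }\rho=n.$$

Let $K_\delta'=\{(x',(1-\eta)x_n):x\in K_\delta\}$. The linear term in $g_\delta$ integrates to zero against $m_\delta$. So (10), (11) and dominated convergence give, for small $\delta$,
$$\int(h_{K_\delta}-h_{K_\delta'})\,dm_\delta\gtrsim\varepsilon^{n-1-r}.$$

Let $\Omega_\delta\to K_0$ be the common projection of $K_\delta$ and $K_\delta'$ onto $e_n^\perp$. By (2), (F1) and Lemma 3, the same integral is at most
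$$\lambda_\delta(\operatorname{cap}K_\delta-\operatorname{cap}K_\delta')\le\lambda_\delta\big(\operatorname{cap}(\Omega_\delta+\varepsilon B)-\operatorname{cap}\Omega_\delta\big)\lesssim\varepsilon^\alpha$$
for every $\alpha<1$. Since $n-1-r<1$, this is a contradiction. Theorem A is proved. ∎

## 5. Proof of Theorem B

In this section $p=2$, $f=1$ and $2-n\le q<1$. Put $\gamma=q+n-2\ge0$.

Let $h$ be the support function of a smooth, positively curved body. Write $Dh=h\theta+\nabla h$ for its Euclidean gradient. Let $r_i$ be the principal radii and $\partial_i$ the derivatives in the principal directions $e_i$, so that $\partial_i\theta=e_i$ and $\partial_iDh=r_ie_i$. For a scalar or vector function $g$ on the sphere put
$$Q(g)=\sum_{i=1}^{n-1}r_i^{-1}|\partial_ig|^2 .$$

**Lemma 5.** *Suppose $h>0$ and $g$ is a smooth scalar function. Then*
$$\langle h^{q-1}Q(g)\rangle\ge(1-q)\langle h^{q-2}g^2\rangle \tag{12}$$
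*in each of the following cases.*

*(i) $\gamma=0$ and $\langle h^{-n}g\rangle=0$. Equality forces $g=v\cdot Dh$ for some vector $v$.*

*(ii) $\gamma>0$, $h$ is even and $g$ is odd. Equality forces $g=0$.*

*Proof.* On $\mathbb R^n$ put $V=h^2/2$ and $G(x)=h(x)g(x/|x|)$. The matrix $A=D^2V=Dh\otimes Dh+hD^2h$ is positive definite and $0$-homogeneous, and $A^{-1}Dh=x/h$. It follows that
$$A^{-1}DG\cdot DG=(g^2+hQ(g))(x/|x|).$$

The Brascamp–Lieb inequality [5] bounds the variance of $G$ under $e^{-W}$, for uniformly convex $W$, by the mean of $(D^2W)^{-1}DG\cdot DG$. By mollification it applies to $W=V+t|x|^2$. When $G$ has mean zero, it gives
$$\int G^2e^{-V-t|x|^2}\le\int\big((A+2tI)^{-1}DG\cdot DG\big)e^{-V-t|x|^2}\le\int\big(A^{-1}DG\cdot DG\big)e^{-V-t|x|^2}.$$

In case (i), take $t=0$. In case (ii), $G$ is odd, so the inequality holds for every $t>0$, and it is strict unless $g=0$. Integrating against $t^{\gamma/2-1}dt$ then replaces $e^{-t|x|^2}$ by a multiple of $|x|^{-\gamma}$. In both cases, polar coordinates and $n-\gamma=2-q$ give
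$$(2-q)\langle h^{q-2}g^2\rangle\le\langle h^{q-2}(g^2+hQ(g))\rangle,$$
which is (12).

Case (i) is Hilbert's spectral form of the Brunn–Minkowski inequality for the polar body. In the parametrization $\theta\mapsto\theta/h$, that body has centro-affine metric $\operatorname{diag}(r_i/h)$ and cone-volume measure $h^{-n}d\theta/n$. By Hilbert's theorem (see [21]), the first nonzero eigenvalue $n-1$ has multiplicity $n$. Its eigenfunctions are the functions $v\cdot Dh$. ∎

Define $M_q(K)=\max_{z\in K}\langle h_{K-z}^q\rangle^{1/q}$, with the geometric mean if $q=0$. This functional is monotone, translation invariant and $1$-homogeneous, hence continuous on bodies.

Let $u$ be the potential of a body $K$, and put $K_s=\{u\ge s\}$ for $0<s\le1$. For $s<1$ these are smooth, positively curved bodies, and $\nabla u\ne0$ on their boundaries [19, 18]. Also
$$\operatorname{cap}K_s=s^{-1/(n-2)}\operatorname{cap}K .$$

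**Proposition 6.** *Suppose that $q=2-n$, or that $2-n<q<1$ and $K$ is symmetric. Then $Y(s)=M_q(K_s)^{2-n}$ is concave on $(0,1]$, and $Y(s)/s\to(\operatorname{cap}K)^{2-n}$ as $s\to0$. If $Y$ is linear, then $K$ is an ellipsoid, and is a ball when $q>2-n$.*

*Proof.* Since $u(x)\sim(\operatorname{cap}K/|x|)^{n-2}$ at infinity, $s^{1/(n-2)}K_s\to(\operatorname{cap}K)B$. This gives the limit.

Let $w=-\partial_sh_{K_s}>0$. At $x=Dh_{K_s}(\theta)$ we have $\nabla u=-\theta/w$. Differentiating in $\theta$ and in $s$ gives
$$r_i\,D^2u\,e_i=-\frac{e_i}w+\frac{\partial_iw}{w^2}\,\theta,\qquad D^2u\,(w\theta+\nabla w)=-\frac{\partial_sw}{w^2}\,\theta .$$
Hence $\Delta u=0$ takes the standard form
$$\partial_s^2h_{K_s}=\sum_i\frac{w^2+(\partial_iw)^2}{r_i}=Q(w\theta). \tag{13}$$

Let $z(s)$ be the optimal point in $M_q(K_s)$. It is $0$ in the symmetric case. For $q=2-n$ it is interior, by (F4) and (6), whose proof used only optimality of the origin. It is smooth in $s\in(0,1)$ by the implicit function theorem.

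Put $h=h_{K_s-z(s)}$ and $F(s)=\langle\varphi(h)\rangle$. Since $\langle h^{q-1}\theta\rangle=0$, (13) gives
$$F'=-\langle h^{q-1}w\rangle,\qquad F''=\langle h^{q-1}Q(w\theta)\rangle-(1-q)\langle h^{q-2}(w+z'\cdot\theta)^2\rangle. \tag{14}$$
We claim that
$$F''\ge\gamma\,(F')^2/\langle h^q\rangle. \tag{15}$$
With $M=M_q(K_s)$ we have $F=\varphi(M)$. So (15) is equivalent to $MM''\ge(n-1)(M')^2$, that is, to $Y''\le0$.

*Case $\gamma=0$.* Differentiating $\langle h^{q-1}\theta\rangle=0$ shows that $z'$ minimizes $\langle h^{-n}(w+v\cdot\theta)^2\rangle$ over $v\in\mathbb R^n$. Choose $v$ so that $g=w\theta+v$ satisfies $\langle h^{-n}g\rangle=0$. Then
$$\langle h^{-n}(w+z'\cdot\theta)^2\rangle\le\langle h^{-n}(g\cdot\theta)^2\rangle\le\langle h^{-n}|g|^2\rangle.$$
Lemma 5(i), applied to the components of $g$, gives $F''\ge0$.

If equality holds, then $w\theta=Ax+b$ on $\partial K_s$ for some matrix $A$ and vector $b$. Differentiating gives $e_j\cdot Ae_i=(w/r_i)\delta_{ij}$. So the bilinear form of $A$ is symmetric and positive definite on every hyperplane $\theta^\perp$. As $n\ge3$, $A$ itself is symmetric and positive definite. The function $\frac12Ax\cdot x+b\cdot x$ has zero tangential gradient on $\partial K_s$, so $K_s$ is an ellipsoid.

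*Case $\gamma>0$.* Here $z=0$. Apply Lemma 5(ii) to the components of the odd field $g=w\theta-\lambda Dh$, where $\lambda$ is a constant. We have
$$Q(g)=Q(w\theta)-2\lambda(n-1)w+\lambda^2(\Delta h+(n-1)h),$$
$$|g|^2=w^2-2\lambda wh+\lambda^2(h^2+|\nabla h|^2).$$
Using $\langle h^{q-1}\Delta h\rangle=(1-q)\langle h^{q-2}|\nabla h|^2\rangle$, inequality (12) becomes
$$F''+2\lambda\gamma F'+\lambda^2\gamma\langle h^q\rangle\ge0 .$$
The choice $\lambda=-F'/\langle h^q\rangle>0$ gives (15). Equality forces $g=0$, hence $\nabla h=0$, so $K_s$ is a ball.

Finally, $K_s\to K$ as $s\to1$. This gives concavity up to $s=1$ and the last assertion. ∎

*Proof of Theorem B.* Proposition 6 gives $Y(1)\le(\operatorname{cap}K)^{2-n}$, with equality exactly when $Y$ is linear. For $q=2-n$ this is the inequality in (a), and equality forces $K$ to be an ellipsoid.

Now let $K$ solve (1) in the setting of (b) or (c), and write $h=h_K$ and $h_s=h_{K_s}$. The origin is interior. In (c) this follows from symmetry. In (b) it follows from (F4) and the finiteness of $\mu_K$. Thus $d\nu_K$ is a multiple of $h^{q-1}d\theta$. In particular $\langle h^{q-1}\theta\rangle=0$, so $0$ is the optimal point in $M_q(K)$.

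Inequality (2) with $L=K_s$ gives
$$\langle h^{q-1}(h_s-h)\rangle\ge\big(s^{-1/(n-2)}-1\big)\langle h^q\rangle .$$
As $s\to1$, $h_s$ decreases uniformly to $h$. By concavity of $\varphi$,
$$F(s)-F(1)\ge\langle\varphi(h_s)-\varphi(h)\rangle\ge\langle h_s^{q-1}(h_s-h)\rangle\ge(1-o(1))\frac{1-s}{n-2}\langle h^q\rangle .$$
This says that $Y'(1^-)\ge Y(1)$. A concave function with $Y(0^+)=0$ and this property is linear. By Proposition 6, $K$ is an ellipsoid in (b) and a ball in (c). Its center is its optimal point, which is $0$.

Conversely, on a centered ellipsoid the equilibrium density is classically proportional to $h$, and the surface area measure is proportional to $h^{-n-1}d\theta$. So $d\mu_K$ is proportional to $h^{1-n}d\theta$, and $K$ solves (1) with $q=2-n$. By the preceding argument $Y$ is linear, so equality holds in (a). ∎

## 6. Proof of Theorem C

**(a)** For symmetric coordinate boxes $K$ and $L$, let $P$ be the box whose half-sides are the $q$-means of theirs, with weights $1-t$ and $t$. It contains the $L_q$ combination. We arrange that
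$$\operatorname{cap}P<\min\{\operatorname{cap}K,\operatorname{cap}L\}. \tag{16}$$
Since $P$ increases with $q$, we may assume $0<q<1$.

Let $\Omega=[-1,1]^{n-1}\times\{0\}$, and choose $L=\lambda[-1,1]^n$ with $\operatorname{cap}L=\operatorname{cap}\Omega$. By (F2) applied to the cube, $\lambda<1$. Let $K=[-1,1]^{n-1}\times[-t^{1/q},t^{1/q}]$. For small $t$,
$$P\subset(1-c_0t)(\Omega+Ct^{1/q}B)$$
with $c_0>0$. Lemma 3 with $\alpha>q$ gives $\operatorname{cap}P\le(1-c_0t)(\operatorname{cap}\Omega+o(t))$, which proves (16).

**(b)** Suppose symmetric solutions are unique up to dilation for every even positive continuous $f$. Let $P$ be any smooth, positively curved symmetric body. By boundary regularity and Hopf's lemma, $h_P^{1-q}d\nu_P$ has such a density. So $P$ is a dilate of the symmetric minimizer from Section 3 for that density. Hence, for every symmetric body $L$,
$$\int\Big[\varphi(h_L)-\varphi\Big(\frac{\operatorname{cap}L}{\operatorname{cap}P}\,h_P\Big)\Big]h_P^{1-q}\,d\nu_P\ge0 .$$
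By weak continuity this holds for all symmetric bodies $P$.

Take $K,L,P$ as in (16), apply the inequality to $K$ and to $L$, and average. We obtain
$$\int\big[(1-t)\varphi(h_K)+t\varphi(h_L)-\varphi(h_P)\big]h_P^{1-q}\,d\nu_P>0 .$$
But $\nu_P$ is supported on the coordinate directions, where the bracket vanishes. This is a contradiction.

**(c)** Let $\xi$ be a rotation invariant random vector in the unit ball of $\mathbb R^{n-1}$, with $\mathbb P(|\xi|\le t)=t^\beta$. Define an even $f_\beta\in L^1$ by requiring
$$\int gf_\beta\,d\theta=\mathbb E\,g(\xi,1)$$
for all even $q$-homogeneous $g$. We show that $f_\beta$ has no symmetric solution when $\beta$ is small.

Suppose that solutions $K=K_\beta$ exist along a sequence $\beta\to0$. Normalize $a_1=1$, evaluate all support functions at $(\xi,1)$, and write $h=h_K$. Implied constants below do not depend on $\beta$. By (1) and (2),
$$\mathbb E[h_Lh^{q-1}]\ge\frac{\operatorname{cap}L}{\operatorname{cap}K}\,\mathbb E h^q\qquad(L\in\mathcal K). \tag{17}$$

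Let $\ell_1,\ell_2$ be the coordinates along the two longest John axes, so that $h\ge\max\{|\ell_1|,a_2|\ell_2|\}$. For $0<\eta<1-q$,
$$h^{q-1}\le a_2^{-\eta}|\ell_1|^{q-1+\eta}|\ell_2|^{-\eta}.$$
By Fubini's theorem, the mean of $|\ell_1|^{q-1+\eta}|\ell_2|^{-\eta}$ over any ball of radius $t$ in $\mathbb R^n$ is $\lesssim t^{q-1}$. By homogeneity, the same holds over the disc $\{(\xi,1):|\xi|\le t\}$. Also, the mean of $|\ell_1(\xi,1)|^q$ over the shell $S_t=\{t/2<|\xi|\le t\}$ is $\gtrsim t^q$. Therefore, for $t\le1$,
$$\mathbb E[h^{q-1};S_t]\le C_\eta\,a_2^{-\eta}\beta t^{\beta+q-1},\qquad \mathbb E[h^q;S_t]\gtrsim\beta t^{\beta+q}. \tag{18}$$
Let $D=B\cap e_n^\perp$, so that $h_D=|\xi|$. Summing over dyadic shells and using (17) gives
$$\operatorname{cap}(K+sD)\le(1+C_\eta\,s\,a_2^{-\eta})\operatorname{cap}K. \tag{19}$$

We first show that $a_2\gtrsim1$. Otherwise $a_2\to0$ along a subsequence, and with $s=a_2^{2\eta}$, (19) gives $\operatorname{cap}(K+sD)\le2\operatorname{cap}K$. For small fixed $\eta$ this is impossible:

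- If $\sigma>1$, the left side is $\gtrsim a_2^{2\eta}$, while $\operatorname{cap}K\lesssim a_2^{1-1/\sigma}$ by (4).
- Otherwise $n=3$ and $p=2$. The classical formula for ellipsoids gives $\operatorname{cap}\asymp a_1/\log(2a_1/a_2)$. So the ratio of the two capacities is eventually $\gtrsim1/\eta$.

Now (19) with $s=1$ gives $\operatorname{cap}K\gtrsim1$. Since $\sigma\ge n-2$, every limit of the bodies $K_\beta$ has dimension at least $n-1$.

Put $\varepsilon=h_K(e_n)$, and let $\Omega$ be the projection of $K$ onto $e_n^\perp$. For a small fixed $c_1>0$, on $\{|\xi|\le c_1\varepsilon\}$ we have $|h-\varepsilon|\le\varepsilon/4$ and $h_\Omega\le\varepsilon/4$. By (18), for small $\beta$,
$$\mathbb E[h^{q-1};\,|\xi|>c_1\varepsilon]\lesssim\beta\varepsilon^{\beta+q-1}. \tag{20}$$
If $\varepsilon\gtrsim1$ along a subsequence, then $\mathbb E[|\xi|h^{q-1}]\lesssim\beta$ and $\mathbb Eh^q\gtrsim1$. This contradicts (17) with $L=D$. Hence $\varepsilon\to0$, and Lemma 3 applies uniformly to $\Omega$.

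By (17) with $L=\Omega$ and Lemma 3, for every $\alpha<1$,
$$\mathbb E[(h-h_\Omega)h^{q-1}]\lesssim\varepsilon^\alpha.$$
But $|h-h_\Omega|\le\varepsilon$ everywhere. Splitting at $|\xi|=c_1\varepsilon$ and using (20), the left side is at least $(c_2-C\beta)\varepsilon^{q+\beta}$ with $c_2>0$. For $\alpha>q$, this is a contradiction as $\beta\to0$. ∎
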